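\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}

\newcommand{\K}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\lar}{\longrightarrow}
\newcommand{\demo}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\begin{document}

\title{Free multiples of homogeneous divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent For every reduced homogeneous polynomial $g$ over a field of characteristic zero we construct a homogeneous free divisor $h$, prime to $g$, such that $gh$ is free. In fact $g'h$ is free for every factor $g'$ of $g$. This answers a question of Simis and Toh\v aneanu, as well as the question of Buchweitz and Conca whether every reduced polynomial is a factor of a free divisor. We also show that any divisor on a smooth affine or projective variety, and any analytic hypersurface germ, is contained in a free divisor.
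\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth variety in characteristic zero and $Y\subset X$ a reduced divisor. The vector fields tangent to $Y$ form a reflexive sheaf $\Der_X(-\log Y)$, and the divisors for which this sheaf is locally free are the {\em free divisors} of K.~Saito \cite{Sa}.

The case of a cone can be put in purely algebraic terms. Let $f\in R:=\K[x_1,\ldots,x_n]$ be a reduced form, let $J_f$ be its gradient ideal, and set
$$D_f:=\{\xi\in\Der(R)\,|\,\xi(f)\in\langle f\rangle\}.$$
One calls $f$ free if $D_f$ is a free $R$-module. For $\deg f\geq 2$ this means that $J_f$ is a perfect ideal of codimension $2$. Most forms are therefore not free, and one may try to make them free by adding components.

Simis and Toh\v aneanu did this for two families of forms \cite[Proposition 2.11 and Theorem 2.12]{ST}. Their theorem says that if $h\in\K[x_1,\ldots,x_{n-2}]$ is a homogeneous free divisor of degree $d-m\geq 2$ and $g=x_n^d-x_{n-1}^mh$, then $gh$ is free although $g$ is not, and that $J_{gh}$ is of linear type if $J_h$ is. They asked \cite[\S 2.3.1]{ST} whether {\em every} irreducible form $g$ admits a homogeneous free divisor $h$ with $gh$ free. Buchweitz and Conca \cite{BC} asked whether every reduced polynomial is a factor of a free divisor. They proved this for binomials, and showed that adding the coordinate hyperplanes to a smooth form of degree $>2$ in more than two variables does not work.

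Further cases are known. Mond and Schulze \cite{MS} add an adjoint divisor to certain stable images and discriminants, and Damon and Pike \cite{DP} complete some determinantal hypersurfaces. For plane curves, Vall\`es \cite{Va} and Dimca \cite{Di} add the singular members of a pencil, assuming that the singularities are weighted homogeneous, and lines are added in \cite{Di,DIPS}. The paper \cite{DIMSV} gives a freeness criterion for unions of members of a pencil with arbitrary singularities, and \cite{DM} constructs families of free divisors from pencils of hypersurfaces. We are not aware of an earlier answer to either question for arbitrary $g$.

The goal of this work is to answer both questions affirmatively, with no hypothesis on the number of variables, the degree or the singularities of $g$. The main result is Theorem~\ref{main}: {\em for every reduced form $g$ there is a reduced form $h$, prime to $g$, such that $g'h$ is free for every factor $g'$ of $g$.} The choices $g'=1$ and $g'=g$ give what is asked in \cite{ST}. The question of \cite{BC} is settled in Corollary~\ref{affine}, and its local analytic version in Theorem~\ref{germs}.

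The contents of the sections are as follows.

The first section studies maps $\varphi:\mathbb A^n\to\mathbb A^{n-1}$ whose critical locus has codimension $2$. By a theorem of Buchweitz and Pike \cite{BP}, which extends an observation of Mond and van Straten \cite{MvS}, a free divisor pulls back to a free divisor under such a map provided its logarithmic derivations lift. We wish to take $g$ as the first component of $\varphi$, and the singularities of $g$ then obstruct the lifting. Two devices remove the obstruction. We take a polar of $g$ as the second component, so that the singular locus of $g$ is sent into codimension $2$. We then show that many members of a few pencils force the logarithmic derivations on the target to vanish to high order there, modulo the Euler derivation.

The second section proves the main theorem by induction on $n$, and then treats non-homogeneous polynomials, smooth varieties and analytic germs. It closes with some constraints on $h$: in general $h$ cannot be a hyperplane arrangement, and $J_{gh}$ cannot be of linear type. The further question in \cite{ST} about the least number of components of $h$, and in particular whether $h$ can be irreducible, is not settled here.

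\section{Homological tools for lifting derivations}

Throughout, $\K$ is a field of characteristic zero and $R=\K[x_1,\ldots,x_n]$.

\subsection{Logarithmic derivations.}
We identify a derivation $\xi$ with the column $(\xi(x_1),\ldots,\xi(x_n))^t$, and write $\theta_E$ for the Euler derivation of any polynomial ring. The module $D_f$ is defined as above for every $f\neq 0$. By the Leibniz rule it is the intersection of the modules $D_p$, where $p$ runs over the irreducible factors of $f$.

We use Saito's criterion (\cite{Sa}, see also \cite[Section 2]{BC}) in the following form. If $f$ is reduced, then $\xi_1,\ldots,\xi_n\in D_f$ form a basis of $D_f$ if and only if $\det(\xi_1,\ldots,\xi_n)$ is a unit multiple of $f$. It holds for convergent power series too.

\begin{defn}
Let $g\in R$ be a reduced form. A reduced form $h$, prime to $g$, is a {\em free complement} of $g$ if $D_h$ has a homogeneous basis $\xi_1,\ldots,\xi_n$ with $\xi_2,\ldots,\xi_n\in D_g$.
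\end{defn}

\begin{lem}\label{complement}
In this situation, for every factor $g'$ of $g$ the module $D_{g'h}$ is free with basis $g'\xi_1,\xi_2,\ldots,\xi_n$.
\end{lem}
\demo These derivations lie in $D_{g'}\cap D_h=D_{g'h}$, and their determinant is a unit multiple of the reduced form $g'h$.
\qed

\subsection{The cokernel of a Jacobian matrix.}
Let $n\geq 3$, $m:=n-1$ and $S:=\K[y_1,\ldots,y_m]$. Given $\varphi_1,\ldots,\varphi_m\in R$, let $\varphi:S\to R$ send $y_i$ to $\varphi_i$. Let $\Theta$ be the $m\times n$ Jacobian matrix of the $\varphi_i$, and set
$$I:=I_m(\Theta),\qquad T:={\rm coker}(\Theta:R^n\to R^m).$$
The ideal $I$ annihilates $T$. The {\em Jacobian derivation} $\theta$ is defined by
$$\theta(u):=\det\frac{\partial(u,\varphi_1,\ldots,\varphi_m)}{\partial(x_1,\ldots,x_n)}.$$
Its coordinates generate $I$, and it kills $\varphi(S)$.

For $\eta\in\Der(S)$, let $\widetilde\eta\in R^m$ be the column with entries $\varphi(\eta(y_i))$. We say that $\xi\in\Der(R)$ {\em lifts} $\eta$ if $\Theta\xi=\widetilde\eta$, that is, if $\xi\circ\varphi=\varphi\circ\eta$. Thus $\eta$ has a lift exactly when the class of $\widetilde\eta$ in $T$ is zero. Any lift of an element of $D_b$ belongs to $D_{\varphi(b)}$.

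The next statement contains the case of the lifting theorem of \cite{BP} that is needed here. We include the short proof.

\begin{prop}\label{lifting}
Assume that $I$ has codimension at least $2$. Then:
\begin{enumerate}
\item[{\rm (i)}] If $b\in S$ is nonzero and reduced, so is $\varphi(b)$.
\item[{\rm (ii)}] Every associated prime of $T$ contains $I$ and has codimension $2$.
\item[{\rm (iii)}] If $\xi_j$ lifts $\eta_j$ for $1\leq j\leq m$, then
$$\det(\theta,\xi_1,\ldots,\xi_m)=\varphi(\det(\eta_1,\ldots,\eta_m)).$$
\end{enumerate}
\end{prop}
\demo (i) The morphism $\mathbb A^n\to\mathbb A^m$ is smooth off $V(I)$. Hence $\varphi(b)$ is nonzero and defines a reduced scheme off a set of codimension $2$, so it has no multiple factor.

(ii) The kernel of $\Theta$ has rank one and contains $\theta$, whose coordinates have no common factor. So there is a free resolution
\begin{equation}\label{resolution}
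0\to R\stackrel{\theta}{\lar}R^n\stackrel{\Theta}{\lar}R^m\lar T\to 0.
\end{equation}
By the Auslander--Buchsbaum formula the associated primes of $T$ have codimension at most $2$. They contain $I$ because $IT=0$.

(iii) Choose $i$ with $\theta(x_i)\neq 0$, and let $M$ be the Jacobian matrix of $x_i,\varphi_1,\ldots,\varphi_m$. Then $\det M=\theta(x_i)$ and
$$M\cdot(\theta\,|\,\xi_1\,|\cdots|\,\xi_m)=
\begin{pmatrix}\theta(x_i)& *&\cdots&*\\ 0&\widetilde\eta_1&\cdots&\widetilde\eta_m\end{pmatrix}.$$
Take determinants and cancel $\theta(x_i)$.
\qed

\smallskip

By (ii), liftability can be tested at finitely many primes of codimension $2$. The following lemma deals with those at which $\varphi$ has an ordinary fold.

\begin{lem}\label{fold}
Let $\fp\subset R$ be a prime of codimension $2$ with $I_\fp=\fp R_\fp$, and suppose that $\varphi^{-1}(\fp)=\langle\delta\rangle$ has codimension $1$. Then $\widetilde\eta$ is zero in $T_\fp$ for every $\eta\in D_\delta$.
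\end{lem}
\demo Let $\kappa'\subset\kappa$ be the fraction fields of $S/\langle\delta\rangle\subset R/\fp$. Both have transcendence degree $n-2$ over $\K$, so the extension is finite and separable. The derivation of $\kappa'$ induced by $\eta$ therefore extends to a derivation $\bar\eta$ of $\kappa$. By the chain rule,
$$\Theta\cdot(\bar\eta(x_1),\ldots,\bar\eta(x_n))^t=\widetilde\eta\quad\mbox{in }\kappa^m.$$
Thus $\widetilde\eta$ is zero in $T\otimes_R\kappa$. This module equals $T_\fp$, since $\fp R_\fp=I_\fp$ annihilates $T_\fp$.
\qed

\subsection{Pencils and high order vanishing.}
The remaining primes are handled by the next lemma, which requires no information about their singularity type.

\begin{lem}\label{pencils}
Let $\fr\subset S$ be a homogeneous prime of codimension at least $2$, and let $k\geq 1$. There is a reduced form $b\in S$, not divisible by $y_1$, such that
$$D_b\subset S\theta_E+\fr^k\,\Der(S).$$
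\end{lem}
\demo By prime avoidance $\fr$ contains two coprime forms $A,B$. Passing to powers, we may assume that they have the same degree. Choose pairwise non-proportional linear forms $\ell_0,\ldots,\ell_m$, none dividing $AB$, such that $\ell_1,\ldots,\ell_m$ are linearly independent. Set $A_i:=\ell_iA$ for $1\leq i\leq m$, and $B_0:=\ell_0B$. For each $i$ the forms $A_i,B_0\in\fr$ are coprime. Consider the $S$-linear map
$$\omega:\Der(S)\to S^m,\qquad \omega(\eta)_i:=A_i\,\eta(B_0)-B_0\,\eta(A_i).$$
If $\omega(\eta)=0$, then $\eta$ kills every $A_i/B_0$, hence every $\ell_i/\ell_j$. Thus $\ell_j\eta(\ell_i)=\ell_i\eta(\ell_j)$ for $1\leq i,j\leq m$, which gives $\eta\in S\theta_E$. By the Artin--Rees lemma there is an integer $L\geq 1$ with
\begin{equation}\label{AR}
\fr^LS^m\cap{\rm Im}(\omega)\subset\fr^k\,{\rm Im}(\omega).
\end{equation}

For each $i$, at most one form $A_i-\lambda B_0$ with $\lambda\in\K$ is divisible by $y_1$. Choose a set $\Lambda$ of $L$ scalars avoiding these values. Let $b$ be the product of the distinct irreducible factors of the forms $A_i-\lambda B_0$, for $1\leq i\leq m$ and $\lambda\in\Lambda$.

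Let $\eta\in D_b$. Then $\eta\in D_{A_i-\lambda B_0}$, and the identity
$$\omega(\eta)_i=(A_i-\lambda B_0)\,\eta(B_0)-B_0\,\eta(A_i-\lambda B_0)$$
shows that $A_i-\lambda B_0$ divides $\omega(\eta)_i$. For fixed $i$ these $L$ forms are pairwise coprime and lie in $\fr$, so $\omega(\eta)_i\in\fr^L$. By (\ref{AR}), $\omega(\eta)=\omega(\eta')$ for some $\eta'\in\fr^k\Der(S)$, and then $\eta-\eta'\in S\theta_E$.
\qed

\subsection{A map attached to a reduced form.}
We now choose $\varphi$ so that the last two lemmas cover all the associated primes of $T$.

\begin{lem}\label{generic}
Let $g\in R$ be a reduced form of degree $d\geq 2$. There are forms $\varphi_1=g,\varphi_2,\ldots,\varphi_m$ of degree $d$, with $\varphi_2\in J_g$, such that:
\begin{enumerate}
\item[{\rm (i)}] $I$ has codimension at least $2$.
\item[{\rm (ii)}] If $\fp\supset I$ is a prime of codimension $2$ not containing $J_g$, then $I_\fp=\fp R_\fp$ and $g\notin\fp$.
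\end{enumerate}
\end{lem}
\demo Let $\mathcal B:=(J_g)_d\times (R_d)^{m-2}$ be the vector space of candidates for $(\varphi_2,\ldots,\varphi_m)$, and let $U:=\mathbb A^n\setminus V(J_g)$. We show that, for a general member of $\mathcal B$, the scheme $V(I)\cap U$ is reduced of dimension at most $n-2$ and meets $V(g)$ in dimension at most $n-3$. This suffices, because $J_g$ has codimension at least $2$. Since the $\K$-points of $\mathcal B$ are dense, we may assume that $\K$ is algebraically closed.

Let $p\in U$, and let $q$ be a partial derivative of $g$ with $q(p)\neq 0$. The linear map
$$R_1\to\K^n,\qquad \ell\mapsto\nabla(\ell q)(p)=q(p)\nabla\ell+\ell(p)\nabla q(p)$$
is injective. Indeed, if $\ell$ is in the kernel, Euler's formula gives $d\,\ell(p)q(p)=0$, so $\ell(p)=0$ and then $\nabla\ell=0$. Hence the gradients at $p$ of the elements of $(J_g)_d$ fill $\K^n$, and so do those of the elements of $R_d$. It follows that
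$$U\times\mathcal B\to U\times{\rm Mat}_{(n-2)\times n},\qquad (p,\varphi_2,\ldots,\varphi_m)\mapsto(p,\nabla\varphi_2(p),\ldots,\nabla\varphi_m(p))$$
is a surjection of vector bundles over $U$.

Locally on $U$, column operations turn the first row $\nabla g$ of $\Theta$ into $(1,0,\ldots,0)$. The ideal $I$ then becomes the ideal of maximal minors of a generic $(n-2)\times(n-1)$ matrix, which is prime of codimension $2$. Thus the subscheme $W\subset U\times\mathcal B$ defined by $I$ is, locally over $U$, the product of the base with a fixed variety. In particular $W$ is reduced of codimension $2$, and $W\cap V(g)$ has codimension at least $3$. In characteristic zero the general fiber of the reduced scheme $W$ over $\mathcal B$ is reduced. The two dimension bounds follow from the theorem on the dimension of fibers.
\qed

\section{Adding free divisors to arbitrary divisors}

\subsection{Homogeneous divisors.}

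\begin{thm}\label{main}
Let $n\geq 2$. Every reduced form $g\in R$ has a free complement $h$. In particular, $h$ is a homogeneous free divisor prime to $g$, and $g'h$ is a free divisor for every factor $g'$ of $g$.
\end{thm}
\demo The second assertion follows from the first by Lemma~\ref{complement}. We prove the first by induction on $n$.

If $n=2$, let $h$ be a linear form not dividing $g$. Take $\xi_1=h_{x_2}\partial_{x_1}-h_{x_1}\partial_{x_2}$ and $\xi_2=\theta_E$.

Let $n\geq 3$. A free complement of a reduced multiple of $g$ is also one of $g$, so we may assume that $d:=\deg g\geq 2$. Choose $\varphi$ as in Lemma~\ref{generic}.

\smallskip

{\sc Claim.} There is a reduced form $b\in S$, not divisible by $y_1$, such that every element of $D_b$ has a lift.

\smallskip

Let $\fp_1,\ldots,\fp_s$ be the associated primes of the graded module $T$. They are homogeneous, and by Proposition~\ref{lifting} (ii) they contain $I$ and have codimension $2$. Set $\fr_j:=\varphi^{-1}(\fp_j)$. This is a homogeneous prime of $S$, and it is nonzero because $\dim R/\fp_j=m-1$. For each $j$ we find a reduced form $b_j$, not divisible by $y_1$, such that $\widetilde\eta$ is zero in $T_{\fp_j}$ for all $\eta\in D_{b_j}$.

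Suppose that $\fr_j$ has codimension at least $2$. The module $T_{\fp_j}$ has finite length, so it is killed by some power $\fp_j^k$. Let $b_j$ be given by Lemma~\ref{pencils} for $\fr_j$ and $k$. The elements of $\fr_j^k\Der(S)$ have zero class in $T_{\fp_j}$. So do the multiples of $\theta_E$, because $\frac1d\theta_E\in\Der(R)$ lifts $\theta_E\in\Der(S)$. Hence $b_j$ has the required property.

Suppose that $\fr_j$ has codimension $1$, and let $b_j$ be a generator. Then $\fp_j$ does not contain $J_g$, since otherwise $y_1,y_2\in\fr_j$. By Lemma~\ref{generic} (ii), $I_{\fp_j}=\fp_jR_{\fp_j}$ and $y_1\notin\fr_j$. Thus $y_1$ does not divide $b_j$, and Lemma~\ref{fold} applies.

Let $b$ be the least common multiple of the $b_j$. If $\eta\in D_b$, the class of $\widetilde\eta$ vanishes at every associated prime of $T$, so it is zero. This proves the claim.

\smallskip

By induction, the reduced form $y_1b\in S$ has a free complement $h_0$. Let $\eta_1,\ldots,\eta_m$ be a homogeneous basis of $D_{h_0}$ with $\eta_2,\ldots,\eta_m\in D_{y_1b}$. By Lemma~\ref{complement}, the derivations $b\eta_1,\eta_2,\ldots,\eta_m$ form a basis of $D_{bh_0}\subset D_b$. By the claim they have lifts $\xi_1,\ldots,\xi_m$, which can be chosen homogeneous since $\Theta$ is a graded map. Set
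$$h:=\varphi(bh_0),\qquad \xi_n:=\theta.$$
By Proposition~\ref{lifting} (i), the form $gh=\varphi(y_1bh_0)$ is reduced. The derivations $\xi_1,\ldots,\xi_n$ belong to $D_h$, and by Proposition~\ref{lifting} (iii) their determinant is a unit multiple of $h$. So they form a basis of $D_h$. Finally, $\xi_2,\ldots,\xi_m$ lift elements of $D_{y_1}$ and hence belong to $D_g$, while $\xi_n(g)=0$. Thus $h$ is a free complement of $g$.
\qed

\smallskip

For plane curves the construction gives an explicit bound.

\begin{cor}
Let $\K$ be algebraically closed and let $g\in\K[x_1,x_2,x_3]$ be a reduced form of degree $d\geq 2$. Then $g$ has a free complement which is a product of $3(d-1)^2+1$ members of a pencil of forms of degree $d$ containing $g$.
\end{cor}
\demo Keep the notation of the above proof and put $e:=3(d-1)^2$. By (\ref{resolution}), the Hilbert series of $T$ is $(2-3t^{d-1}+t^{3d-3})/(1-t)^3$, so $T$ has multiplicity $e$. Hence $s\leq e$ and $\fp_j^eT_{\fp_j}=0$ for all $j$. Each $\fr_j$ is either $\langle y_1,y_2\rangle$ or is generated by a linear form not proportional to $y_1$.

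Let $b$ be a reduced product of $e+1$ linear forms, prime to $y_1$, which include all these generators. A basis of $D_b$ is given by $\eta_1=b_{y_2}\partial_{y_1}-b_{y_1}\partial_{y_2}$ and $\eta_2=\theta_E$. Since $\eta_1\in\langle y_1,y_2\rangle^e\Der(S)$, both have lifts, as in the claim. Since $\eta_2\in D_{y_1}$, the last part of the proof shows that $\varphi(b)$ is a free complement of $g$.
\qed

\smallskip

Once the pencil is chosen, the freeness of these plane curves can also be deduced from the eigenscheme criterion of \cite{DIMSV}.

\subsection{Non-homogeneous divisors.}

\begin{cor}\label{affine}
Let $g\in R$ be any reduced polynomial. There is a reduced polynomial $h$, prime to $g$, such that $g'h$ is a free divisor for every factor $g'$ of $g$.
\end{cor}
\demo Let $G,G'\in R[t]$ be the homogenizations of $g,g'$. Let $H$ be a free complement of $tG$, and set $h:=H|_{t=1}$. Then $gh$ is reduced and $F:=tG'H$ is free. Since $t$ divides $\xi(t)$ for all $\xi\in D_F$,
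$$D_F=R[t]\,\theta_E\oplus\{\xi\in D_F\,|\,\xi(t)=0\}.$$
The second summand is graded and projective, hence free. Let $\xi_1,\ldots,\xi_n$ be a basis of it. Saito's criterion for $F$ shows that $\det(\xi_j(x_i))$ is a unit multiple of $G'H$. Setting $t=1$ gives $n$ elements of $D_{g'h}$ whose determinant is a unit multiple of $g'h$.
\qed

\begin{cor}\label{varieties}
Let $\K$ be algebraically closed and let $Y$ be a reduced divisor on a smooth irreducible variety $X$ of dimension $r\geq 1$.
\begin{enumerate}
\item[{\rm (i)}] If $X$ is affine, there is a reduced divisor $Y'\supset Y$ with $\Der_X(-\log Y')\simeq\mathcal O_X^r$.
\item[{\rm (ii)}] If $X$ is projective and $\mathcal L$ is a very ample line bundle, there is a reduced divisor $Y'\supset Y$ such that $\Der_X(-\log Y')$ is a direct sum of integer powers of $\mathcal L$.
\end{enumerate}
\end{cor}
\demo Choose a finite surjection $\pi:X\to\mathbb A^r$ in case (i), and $\pi:X\to\PP^r$ with $\pi^*\mathcal O(1)\simeq\mathcal L$ in case (ii). By Corollary~\ref{affine}, respectively Theorem~\ref{main}, there is a free polynomial, respectively form, whose zero set $\Delta$ contains $\pi(Y)$ and the branch locus. The sheaf $\Der(-\log\Delta)$ is then free, respectively a direct sum of line bundles. Set $Y':=\pi^{-1}(\Delta)_{\rm red}$.

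Both $\pi^*\Der(-\log\Delta)$ and $\Der_X(-\log Y')$ are reflexive subsheaves of the sheaf of rational vector fields on $X$. They agree off $Y'$, where $\pi$ is \'etale. At a general point of a component of $Y'$ there are formal coordinates in which $\pi$ is $(u_1,\ldots,u_r)\mapsto(u_1^e,u_2,\ldots,u_r)$ and $\Delta$ is the first coordinate hyperplane. There both sheaves are generated by $u_1\partial_{u_1},\partial_{u_2},\ldots,\partial_{u_r}$. So they agree in codimension one, and hence everywhere.
\qed

\begin{rmk}
Suppose that $g$ is reduced and weighted homogeneous with positive integer weights $w_i$, and let $N$ be a common multiple of the $w_i$. Apply the above argument to $\pi=(x_1^{N/w_1},\ldots,x_n^{N/w_n})$, with $\Delta$ a cone. It shows that $g$ divides a free divisor which is weighted homogeneous for the same weights.
\end{rmk}

\subsection{Analytic germs.}
In this part $R=\C\{x_1,\ldots,x_n\}$ and $S=\C\{y_1,\ldots,y_m\}$, with $m=n-1$. The image of an analytic germ need not lie in a hypersurface, so Lemma~\ref{generic} has to be supplemented by a finiteness statement.

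\begin{lem}\label{generic_local}
Let $n\geq 3$ and let $g\in R$ define a reduced hypersurface singular at $0$. There is a germ $\varphi=(g,\varphi_2,\ldots,\varphi_m):(\C^n,0)\to(\C^m,0)$ such that $I$ has codimension at least $2$, and every prime $\fp\supset I$ of codimension $2$ satisfies one of the following:
\begin{enumerate}
\item[{\rm (i)}] $g,\varphi_2\in\fp$.
\item[{\rm (ii)}] $I_\fp=\fp R_\fp$, and $\varphi$ is finite on $V(\fp)$.
\end{enumerate}
\end{lem}
\demo Take a small ball $X$ about $0$ in which the critical set $\Gamma$ of $g$ lies in $V(g)$, has dimension at most $n-2$, and has finitely many components. Put $U:=X\setminus\Gamma$. For $e\geq 2$, let $\mathcal B_e$ be the vector space of tuples $\beta=(\varphi_2,\ldots,\varphi_m)$ in which $\varphi_2=\sum q_ig_{x_i}$ for polynomials $q_i$ of degree at most $e$, and $\varphi_3,\ldots,\varphi_m$ are polynomials of degree at most $e$ vanishing at $0$. Write $I_\beta$ for the corresponding ideal of minors and $Z_\beta$ for the closure of $V(I_\beta)\cap U$ in $X$.

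The values and gradients of $\varphi_2,\ldots,\varphi_m$ can be prescribed at any point of $U$, and the values of $\varphi_3,\ldots,\varphi_m$ at any point other than $0$. So the incidence argument of Lemma~\ref{generic}, together with Sard's theorem, gives the following for almost all $\beta\in\mathcal B_e$:
\begin{enumerate}
\item[(a)] $V(I_\beta)\cap U$ is empty or generically reduced of dimension $n-2$.
\item[(b)] $V(I_\beta)\cap U\cap\varphi^{-1}(0)=\emptyset$, since this imposes $n+1$ conditions on a point of $U$.
\item[(c)] A given analytic subset of $X$ of dimension at most $n-3$ meets $V(\varphi_3,\ldots,\varphi_m)$ in a countable set.
\end{enumerate}
The primes whose zero set lies in $\Gamma$ satisfy (i). It therefore suffices to show that $Z_\beta\cap\Gamma\cap V(\varphi_3,\ldots,\varphi_m)$ is countable for large $e$ and almost all $\beta$. Indeed, by (b) the origin is then at most an isolated point of $Z_\beta\cap\varphi^{-1}(0)$, so the remaining primes satisfy (ii).

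Let $P$ be a component of $\Gamma$ of dimension $n-2$. Choose linear coordinates such that $\rho:=(x_3,\ldots,x_n)$ has generic rank $n-2$ on $P$. Let $P^\circ$ be the set of points of $P\setminus\{0\}$ at which $\Gamma$ is smooth and $\rho|_\Gamma$ is a local isomorphism. It is a connected manifold. By (c), we need only bound the points lying on the finitely many sets $P^\circ$. For $(p,\beta)\in P^\circ\times\mathcal B_e$ put
$$\mu(p,\beta):=\dim_\C\mathcal O_{X,p}/(I_\beta+\langle x_3-p_3,\ldots,x_n-p_n\rangle).$$
By Nakayama's lemma, the condition $\mu\leq c$ can be tested modulo $\fm_p^{c+1}$. Hence it depends only on the derivatives of $\varphi$ at $p$ of orders $1,\ldots,c+1$, and the set $\{\mu>c\}$ is closed and analytic. Let $c_e$ be the minimum of $\mu$ on $P^\circ\times\mathcal B_e$. It is finite by (a), and $c_e\leq c_2$. Fix $e$ with $e\geq c_2+2$ for every $P$.

If $\beta$ satisfies (a) and $\mu(p,\beta)=c_e$, then $p\notin Z_\beta$. To see this, note that $\mathcal O_{X,p}/I_\beta$ is Cohen--Macaulay of dimension $n-2$ by the Hilbert--Burch theorem. So $\rho$ is finite and flat on $V(I_\beta)$ near $p$, with fibers of length $c_e$. Every such fiber contains a point of $P^\circ$, which already contributes at least $c_e$. Thus $V(I_\beta)$ and $P$ coincide as sets near $p$.

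Now consider
$$\mathcal I:=\{(p,\beta)\in P^\circ\times\mathcal B_e\,|\,\varphi_3(p)=\cdots=\varphi_m(p)=0\}.$$
This is a vector bundle over $P^\circ$, hence a connected manifold, of dimension $\dim\mathcal B_e+1$. It contains a point at which $\mu=c_e$. Namely, take any $(p,\beta)$ with $\mu(p,\beta)=c_e$ and a linear form $\ell$ with $\ell(p)=1$, and for $j\geq 3$ replace $\varphi_j$ by
$$\varphi_j-\varphi_j(p)\bigl(1-(1-\ell)^e\bigr).$$
The new polynomials vanish at $0$ and at $p$, and their derivatives of orders $1,\ldots,e-1$ at $p$ are unchanged.

Consequently $\mathcal I\cap\{\mu>c_e\}$ has dimension at most $\dim\mathcal B_e$, and its fiber over almost every $\beta$ is countable. By the previous paragraphs, this fiber contains $Z_\beta\cap P^\circ\cap V(\varphi_3,\ldots,\varphi_m)$.
\qed

\begin{thm}\label{germs}
Every reduced hypersurface germ in $(\C^n,0)$ is contained in the germ of a free divisor.
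\end{thm}
\demo We use induction on $n$. Smooth germs and germs with $n\leq 2$ are free, so let $g$ and $\varphi$ be as in Lemma~\ref{generic_local}. Proposition~\ref{lifting} holds for germs, with the same proof. For each associated prime $\fp$ of $T$ we find a nonzero $b_\fp\in S$ such that $\widetilde\eta$ is zero in $T_\fp$ for all $\eta\in D_{b_\fp}$.

In case (i) of the lemma, let $\fr:=\langle y_1,y_2\rangle$ and choose $k$ with $\fp^kT_\fp=0$. Repeat the proof of Lemma~\ref{pencils} with $A=y_1$ and $B=y_2$, adding the pair $(y_1,y_2^2)$ to the pairs $(A_i,B_0)$. Since $\theta_E$ does not kill $y_1/y_2^2$, the map $\omega$ is now injective. We obtain $b_\fp$ with $D_{b_\fp}\subset\fr^k\Der(S)$, as required.

In case (ii), the image of $V(\fp)$ is a hypersurface germ $V(b_\fp)$, and $V(\fp)\to V(b_\fp)$ is a local isomorphism at a general point. Hence, for $\eta\in D_{b_\fp}$, the vector $\widetilde\eta$ lies in the image of $\Theta$ at the general points of $V(\fp)$, and so also over the residue field $\kappa$ of $\fp$. As in Lemma~\ref{fold}, it is zero in $T_\fp=T\otimes_R\kappa$.

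By induction there is a free divisor $f_0\in S$ whose zero set contains $V(y_1)$ and all the $V(b_\fp)$. Every element of $D_{f_0}$ has a lift. By Proposition~\ref{lifting} and Saito's criterion, $\varphi(f_0)$ is a free divisor, and it is a multiple of $g$.
\qed

\subsection{Constraints on the added divisor.}
We return to the polynomial ring, with $\K$ algebraically closed. The next result shows that the added divisor has to be in special position.

\begin{prop}\label{obstruction}
Let $g\in R$ be a form of degree $d\geq 2$, and let $h$ be a nonconstant form such that $gh$ is a reduced free divisor.
\begin{enumerate}
\item[{\rm (i)}] If $R/\langle g\rangle$ is normal, then $R/\langle g,h\rangle$ is not reduced.
\item[{\rm (ii)}] If $n\geq 5$ and $V(g)\subset\PP^{n-1}$ is smooth, then $h$ has an irreducible factor of degree at least $d$. In particular, $h$ is not a hyperplane arrangement.
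\end{enumerate}
\end{prop}
\demo (i) Put $A:=R/\langle g\rangle$. The map $\xi\mapsto\xi(g)$ gives an exact sequence
$$0\to D_{gh}\lar D_h\lar\fa\to 0,$$
where $\fa\subset J_gA$ is a proper ideal of $A$. Suppose that $R/\langle g,h\rangle$ is reduced, and let $\fp\subset R$ be a prime of codimension $2$ containing $g$. If $h\notin\fp$, then $\fa_\fp=J_gA_\fp=A_\fp$ by normality. If $h\in\fp$, then $g$ and $h$ generate $\fp R_\fp$, so some minor $g_{x_i}h_{x_j}-g_{x_j}h_{x_i}$ lies outside $\fp$. This minor is the value at $g$ of a derivation killing $h$, and again $\fa_\fp=A_\fp$.

Hence a minimal prime $\fq$ of the $R$-module $A/\fa$ has codimension at least $3$ in $R$. Since ${\rm depth}\,A_\fq\geq 2$ and $(A/\fa)_\fq$ is nonzero of finite length, ${\rm depth}\,\fa_\fq=1$. On the other hand, $(D_h)_\fq$ is reflexive and so has depth at least $2$, while $(D_{gh})_\fq$ is free and has depth at least $3$. The exact sequence gives ${\rm depth}\,\fa_\fq\geq 2$, a contradiction.

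(ii) A local complete intersection which is factorial in codimension at most $3$ is factorial \cite[XI, Corollaire 3.14]{SGA}. Hence the graded ring $A$ is factorial. It agrees with $R$ in degrees less than $d$, so non-proportional irreducible forms of such degrees give non-associate primes of $A$. If all the factors of $h$ had degree less than $d$, then $A/hA$ would be reduced, contradicting (i).
\qed

\smallskip

For $n\geq 5$, part (ii) extends the negative result of \cite{BC} from the coordinate hyperplanes to all arrangements.

\begin{rmk}
The linear type assertion of \cite[Theorem 2.12]{ST} has no counterpart for arbitrary $g$. The gradient ideal of a reduced complex plane curve is of linear type if and only if all its singularities are weighted homogeneous (see \cite[Remark 4.7]{DS}), and this property passes to unions of components. So if $n=3$ and $J_g$ is not of linear type, then $J_{gh}$ is not of linear type for any reduced multiple $gh$. The curves of degree at least $6$ in \cite[Proposition 2.2]{ST} are examples.
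\end{rmk}

The free complements constructed above have many components, because the induction ends with a binary form. The following part of the problem in \cite{ST} remains open, already for $n=3$.

\begin{quest}
Given an irreducible form $g$, is there an irreducible homogeneous free divisor $h$ such that $gh$ is free? If not, can the number of components of $h$ be bounded in terms of $n$ alone?
\end{quest}

\end{document}
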